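\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\title[Stable matchings via the Poincar\'e inequality]
{Stable matchings in high dimensions via the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colour each point of a unit-rate Poisson process in $\R^d$ blue with probability $p$ and red otherwise, and form the stable matching in which blue-blue pairs are forbidden. Holroyd, Martin and Peres proved that the intensity of unmatched blue points tends to $pe^{-(1-p)/p}$ as $d\to\infty$, and is positive once $d>(c/p)e^{1/p}$. We give a short proof that needs no limiting tree and no coupling. Inserting a point alters the matching along a single path, and the Poincar\'e inequality turns this fact into the required mean-field equations. The argument lowers the sufficient dimension to $360/p$, and applies to any rule for which colours may be matched.
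\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable matching in $\R^d$}
Take a Poisson process of intensity $1$ in $\R^d$, and colour its points independently, using colour $i\in\{1,\dots,k\}$ with probability $p_i$. Fix a symmetric relation $\sim$ on the colours, and call two points \textbf{compatible} if their colours are related. A \textbf{matching} is a set of disjoint pairs of compatible points. Following Gale and Shapley \cite{GS}, we call it \textbf{stable} if no two compatible points are strictly closer to each other than each is to its partner. (An unmatched point counts as infinitely far from its partner.) Almost surely there is exactly one stable matching, and we ask how many points it leaves unmatched.

In the \textbf{asymmetric model} the colours are red and blue, and all pairs except blue-blue ones are compatible. When blue is rare there are more than enough red points to go round, but red points also pair off among themselves. Holroyd, Martin and Peres \cite{HMP} conjectured that some blue points are always left over, and proved this in high dimensions. Our purpose is to give a simpler proof of their theorem, in the following stronger form.

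\begin{thm}\label{thm:asym}
In the asymmetric model in $\R^d$, let $p\in(0,1)$ be the probability of blue, and let $\beta_d$ be the intensity of unmatched blue points. Put $\beta=pe^{-(1-p)/p}$. Then for every $d\geq1$,
\[
|\beta_d-\beta|\leq 12e^{-d/90}+\exp\big(9-\beta e^{d/90}\big).
\]
In particular $\beta_d\to\beta$ as $d\to\infty$. Moreover $\beta_d>\beta/2$ whenever $d\geq360/p$.
\end{thm}

Theorem 1 of \cite{HMP} asserts that $\beta_d\to\beta$, and that $\beta_d>0$ for $d>(c/p)e^{1/p}$ with $c$ an absolute constant. Both statements are contained in the above. (By ergodicity, $\beta_d$ is also the almost sure density of unmatched blue points.)

With a few more lines we also recover the Euclidean limits in Theorems 4 and 2 of \cite{HMP}. The formula in Theorem \ref{thm:sym} below is given there in the case $p_2=\dots=p_k$.

\begin{thm}\label{thm:general}
Fix $p_1,\dots,p_k$ and the relation $\sim$, and let $x_1,\dots,x_k$ solve
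\begin{equation}\label{ode}
x_i'=-x_i\sum_{j\sim i}x_j,\qquad x_i(0)=p_i.
\end{equation}
As $d\to\infty$, the intensity of unmatched points of colour $i$ tends to $x_i(\infty)=\lim_{t\to\infty}x_i(t)$.
\end{thm}

\begin{thm}\label{thm:sym}
Suppose that $i\sim j$ exactly when $i\neq j$, and that $p_1>p_j$ for all $j\geq2$. As $d\to\infty$, the intensity of unmatched points of colour $1$ tends to $p_1\prod_{j\geq2}(1-p_j/p_1)>0$.
\end{thm}

Here is the idea. Think of the matching as built greedily, shortest pairs first, and insert a test point at the origin. Consider the region, inside a ball about the origin, where a new point would be willing to pair with the test point. The volume of this region governs the rate at which the test point gets matched. One further Poisson point changes the region only within a set of bounded volume, and in high dimension such a set has little overlap with a ball, wherever it is placed in the sense of a mean square over translations. By the Poincar\'e inequality the volume of the region is therefore nearly deterministic, and this gives \eqref{ode} up to a small error.

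\subsection{Related work}
The proof in \cite{HMP} solves the problem on the Poisson-weighted infinite tree, and then couples the descending paths of that tree with those of the Poisson process, by an exploration that can fail in four ways. Up to time $T$ the explored tree has expected size $e^T$, which leads to the requirement $d>cT$. We use neither the tree nor the exploration, and our errors are polynomial in $T$. We do keep several ingredients of \cite{HMP}: measuring distance by volume, the equations \eqref{ode}, the midpoint bound for the intersection of two balls, and inequality \eqref{sandwich}. The hierarchical model of \cite{HMP} is a separate matter and is not treated here.

Stable matchings of Poisson processes were studied by Holroyd, Pemantle, Peres and Schramm \cite{HPPS}. Existence and uniqueness in the absence of descending chains go back to \cite{HPPS,HMP}, and for the absence of such chains see \cite{DL}. We include short proofs. Adding a point and asking which other points would prefer it is a device of \cite{HPPS}, developed by Holroyd and Soo \cite{HS}. That a new point disturbs the matching along one alternating path is a familiar property of greedy matchings, and is a version of the vacancy chains studied by Blum, Roth and Rothblum \cite{BRR}. The contribution here is to combine this property with the Poincar\'e inequality.

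\subsection{Plan of the paper}
Section \ref{sec:config} states two deterministic facts about stable matchings. Section \ref{sec:rate} contains the main estimate. From it we deduce Theorem \ref{thm:asym} in Section \ref{sec:asym}, and Theorems \ref{thm:general} and \ref{thm:sym} in Section \ref{sec:multi}. The deterministic facts are proved in Section \ref{sec:det}.

\section{Stable matching of coloured configurations}\label{sec:config}

A \textbf{point} is an element of $\X=\R^d\times\{1,\dots,k\}$, consisting of a position and a colour. We write $|x-y|$ for the distance between the positions of $x$ and $y$, and $K(x,s)\subset\R^d$ for the open ball of volume $s$ about the position of $x$. With $\omega_d$ the volume of the unit ball, define the \textbf{weight}
\[
\ell(x,y)=\begin{cases}\omega_d|x-y|^d&\text{if $x$ and $y$ are compatible,}\\ \infty&\text{otherwise.}\end{cases}
\]
Call $V\subset\X$ \textbf{good} if it has finitely many points in each bounded region, the distances between its points are positive and all different, and it contains no infinite sequence of distinct points with $|x_0-x_1|>|x_1-x_2|>\cdots$. Subsets of good sets are good.

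\begin{prop}\label{prop:unique}
A good set $V$ has a unique stable matching. It depends measurably on $V$ and commutes with translations.
\end{prop}

For $u\in V$, let $w_V(u)$ be the weight between $u$ and its partner, or $\infty$ if $u$ is unmatched. For $u\notin V$ put $w_V(u)=0$. For any $y\in\X$ define
\begin{equation}\label{tau}
\tau_V(y)=\min\big\{\ell(y,u):u\in V,\ \ell(y,u)<w_V(u)\big\},
\end{equation}
with $\min\emptyset=\infty$. This is the weight from $y$ to the nearest point that would prefer $y$ to its present lot. The next result describes the effect of an insertion. We write $s\wedge t=\min(s,t)$.

\begin{prop}\label{prop:insert}
Let $z\notin V$, and suppose that $V'=V\cup\{z\}$ is good. Then:
\begin{itemize}
\item[(a)] $w_{V'}(z)=\tau_V(z)$;
\item[(b)] for each $u\in V$, the values $w_V(u)$ and $w_{V'}(u)$ are either equal or both at least $\tau_V(z)$;
\item[(c)] $\sum_{u\in V'}\big|t\wedge w_V(u)-t\wedge w_{V'}(u)\big|\leq t$ for every $t\in[0,\infty)$.
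\end{itemize}
\end{prop}

Both propositions are proved in Section \ref{sec:det}.

\section{Mean-field equations in $\R^d$}\label{sec:rate}

\subsection{The Poisson process}
The coloured process is a Poisson process $\Pi$ on $\X$ whose intensity measure $\mu$ is the product of Lebesgue measure and $(p_1,\dots,p_k)$. We use two general facts about Poisson processes \cite[Theorems 4.1 and 18.7]{LP}. The \textbf{Mecke equation} says that for measurable $f\geq0$,
\[
\E\sum_{y\in\Pi}f(y,\Pi)=\int\E f(y,\Pi\cup\{y\})\,\mu(dy).
\]
The \textbf{Poincar\'e inequality} says that for measurable $F$ with $\E F(\Pi)^2<\infty$,
\[
\Var F(\Pi)\leq\int\E\big(F(\Pi\cup\{z\})-F(\Pi)\big)^2\,\mu(dz).
\]
We also use that $a\mapsto\omega_d|a|^d$ carries Lebesgue measure on $\R^d$ to Lebesgue measure on $[0,\infty)$.

By repeated use of the Mecke equation, the expected number of sequences of distinct points $x_0,\dots,x_n\in\Pi$ with $x_0$ in a given unit cube and $t>\omega_d|x_0-x_1|^d>\dots>\omega_d|x_{n-1}-x_n|^d$ is $t^n/n!$. This tends to $0$ as $n\to\infty$. Ties between distances have probability $0$, so $\Pi$ is almost surely good, and so is $\Pi\cup\{z\}$ for each fixed $z$.

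For $t<\infty$, let $\rho_i(t)$ be the intensity of points $u\in\Pi$ of colour $i$ with $w_\Pi(u)>t$. As $t\to\infty$ it decreases to $\rho_i(\infty)$, the intensity of unmatched points of colour $i$. By the Mecke equation, translation invariance and Proposition \ref{prop:insert}(a),
\begin{equation}\label{rho}
\rho_i(t)=p_i\,\P(\tau_\Pi(y)>t)\qquad\text{for every $y\in\X$ of colour $i$.}
\end{equation}
For $T<\infty$ we also have
\begin{equation}\label{sandwich}
\rho_i(T)-\sum_{j\sim i}\rho_j(T)\leq\rho_i(\infty)\leq\rho_i(T).
\end{equation}
For the lower bound, consider the points of colour $i$ in a large cube with $T<w_\Pi\leq T'$. Their partners are distinct, have colours $j\sim i$, satisfy $w_\Pi>T$, and lie within a fixed distance of the cube. Taking expectations and letting the cube grow gives $\rho_i(T)-\rho_i(T')\leq\sum_{j\sim i}\rho_j(T)$. Now let $T'\to\infty$.

The rest of this section proves that the $\rho_i$ nearly satisfy the integrated form of \eqref{ode}.

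\begin{prop}\label{prop:main}
For all $d\geq1$, all colours $i$ and all $0\leq t\leq T<\infty$,
\[
\Big|\rho_i(t)-p_i\exp\Big(-\int_0^t\sum_{j\sim i}\rho_j(s)\,ds\Big)\Big|\leq p_i\,\eps,
\qquad\text{where }\eps=3T^{4/3}e^{-d/27}.
\]
\end{prop}

\subsection{An exact identity}
Let $o$ be the point of colour $i$ at the origin, write $\tau=\tau_\Pi(o)$, and define
\[
\Lambda(t)=\mu\big\{y\in\X:\ell(o,y)<t\wedge\tau_\Pi(y)\big\}.
\]
The random function $\Lambda$ is non-decreasing and $1$-Lipschitz, with $\Lambda(0)=0$. By Fubini's theorem and \eqref{rho}, its mean is
\begin{equation}\label{mean}
\lambda(t):=\E\Lambda(t)=\int_0^t\sum_{j\sim i}\rho_j(s)\,ds.
\end{equation}

\begin{lemma}\label{lem:identity}
For all $t<\infty$ we have $\P(\tau\leq t)=\E\Lambda(t\wedge\tau)$.
\end{lemma}

\begin{proof}
Say that $y\in V$ \emph{claims $o$ in $V$} if the minimum defining $\tau_V(o)$ is attained at $y$. Then $\P(\tau\leq t)$ is the expected number of $y\in\Pi$ with $\ell(o,y)\leq t$ that claim $o$ in $\Pi$.

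Fix $y\in\X$ with $s:=\ell(o,y)\leq t$, and let $\Pi'=\Pi\cup\{y\}$. By \eqref{tau}, $y$ claims $o$ in $\Pi'$ exactly when
\[
s<w_{\Pi'}(y),\qquad\text{and no $u\in\Pi$ has $\ell(o,u)<s\wedge w_{\Pi'}(u)$.}
\]
By Proposition \ref{prop:insert}(a), the first condition is $s<\tau_\Pi(y)$. When it holds, part (b) gives $s\wedge w_{\Pi'}(u)=s\wedge w_\Pi(u)$ for all $u\in\Pi$, so the second condition is $s\leq\tau$. The Mecke equation now yields
\[
\P(\tau\leq t)=\E\,\mu\big\{y:\ell(o,y)\leq t\wedge\tau,\ \ell(o,y)<\tau_\Pi(y)\big\}=\E\Lambda(t\wedge\tau).\qedhere
\]
\end{proof}

\subsection{Bounding the variance}
Let $\theta=\sqrt{4/5}$. High dimension enters only through the following lemma.

\begin{lemma}\label{lem:geometry}
If $K\subset\R^d$ is a ball of volume $t$ and $D\subset\R^d$ has volume at most $t$, then
\[
\int_{\R^d}\vol\big(K\cap(a+D)\big)^2\,da\leq2\theta^dt^3.
\]
\end{lemma}

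\begin{proof}
By Fubini's theorem the left side equals $\int_D\int_D\vol\big((K-u)\cap(K-v)\big)\,du\,dv$. Let $L$ be the radius of $K$. The pairs $(u,v)\in D\times D$ with $|u-v|\leq\theta L$ have measure at most $\theta^dt^2$, and for them the integrand is at most $t$. The other pairs have measure at most $t^2$. For these, the parallelogram law puts the intersection within distance $L\sqrt{1-\theta^2/4}=\theta L$ of the midpoint of the two centres, so the integrand is at most $\theta^dt$.
\end{proof}

\begin{lemma}\label{lem:variance}
For all $t<\infty$ we have $\Var\Lambda(t)\leq2\theta^dt^3$.
\end{lemma}

\begin{proof}
Fix $z\in\X$, let $\Pi'=\Pi\cup\{z\}$, and consider the union of shells
\[
D_z=\bigcup_{u\in\Pi'}K\big(u,t\wedge w_\Pi(u)\big)\,\triangle\,K\big(u,t\wedge w_{\Pi'}(u)\big).
\]
Proposition \ref{prop:insert}(c) gives $\vol D_z\leq t$. By \eqref{tau}, $t\wedge\tau_V(y)$ is the least of $t$ and the weights $\ell(y,u)$, over those $u\in V$ for which $K(u,t\wedge w_V(u))$ contains the position of $y$. So $t\wedge\tau_\Pi(y)=t\wedge\tau_{\Pi'}(y)$ unless the position of $y$ is in $D_z$. Hence inserting $z$ changes $\Lambda(t)$ by at most $\vol(K\cap D_z)$, where $K=K(o,t)$.

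If $z=(a,j)$, then $D_z$ has the law of $a+D_{(0,j)}$. The Poincar\'e inequality and Lemma \ref{lem:geometry} therefore give
\[
\Var\Lambda(t)\leq\sum_jp_j\,\E\int_{\R^d}\vol\big(K\cap(a+D_{(0,j)})\big)^2\,da\leq2\theta^dt^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The function $\Phi=\Lambda-\lambda$ vanishes at $0$ and has $|\Phi'|\leq1$ almost everywhere, so $\max_{[0,T]}|\Phi|^3\leq3\int_0^T\Phi(s)^2\,ds$. By Jensen's inequality and Lemma \ref{lem:variance},
\[
\E\max_{[0,T]}|\Phi|\leq\big(\tfrac32\theta^dT^4\big)^{1/3}\leq\eps/2,
\]
where we used $\theta^{1/3}<e^{-1/27}$. Thus $\eta(t):=\E\Phi(t\wedge\tau)$ satisfies $|\eta|\leq\eps/2$ on $[0,T]$.

Let $S(t)=\P(\tau>t)$. Lemma \ref{lem:identity} says that
\[
1-S(t)=\E\lambda(t\wedge\tau)+\eta(t)=\int_0^tS(s)\lambda'(s)\,ds+\eta(t).
\]
So $G=S+\eta$ is absolutely continuous, with $G(0)=1$ and $G'=-\lambda'(G-\eta)$. Hence $(Ge^\lambda)'=\eta\,(e^\lambda)'$, and integrating gives $|G-e^{-\lambda}|\leq\eps/2$ on $[0,T]$. Therefore $|S-e^{-\lambda}|\leq\eps$ on $[0,T]$. By \eqref{rho} and \eqref{mean}, multiplying by $p_i$ gives the claim.
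\end{proof}

\section{Asymmetric model: proof of Theorem \ref{thm:asym}}\label{sec:asym}

Let $q=1-p$. Write $r(t)$ and $b(t)$ for the red and blue intensities $\rho_i(t)$, and let $R(t)=\int_0^tr$ and $B(t)=\int_0^tb$. Choose $T=e^{d/90}$, so that $\eps=3/T^2$. On $[0,T]$, Proposition \ref{prop:main} reads
\begin{equation}\label{rb}
|b-pe^{-R}|\leq p\eps,\qquad|r-qe^{-R-B}|\leq q\eps.
\end{equation}
It follows that $pR+qe^{-B}$ is nearly constant, since its derivative
\[
pr-qe^{-B}b=p\,(r-qe^{-R-B})-qe^{-B}(b-pe^{-R})
\]
is at most $2p\eps$ in absolute value. Its initial value is $q$. So with $h=e^{-B(T)}$,
\[
\big|R(T)-\tfrac qp(1-h)\big|\leq2\eps T.
\]
We substitute this into \eqref{rb}, using that $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$. We find that $b(T)$ is within $3\eps T=9/T$ of $pe^{-(q/p)(1-h)}$, and that this last number lies in $[\beta,\beta+h]$. Thus
\[
\beta-9/T\leq b(T)\leq\beta+h+9/T.
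\]
Also $r(T)\leq h+3/T$ by \eqref{rb}. Now \eqref{sandwich} gives $|\beta_d-\beta|\leq12/T+h$. Since $b$ is non-increasing, $B(T)\geq Tb(T)\geq\beta T-9$, and so $h\leq e^{9-\beta T}$. This is the bound in the theorem.

Finally, $1/p=1+q/p\leq e^{q/p}$, so $1/\beta\leq e^{2q/p}$. If $d\geq360/p$, then $T\geq e^{4/p}=e^4e^{4q/p}>54/\beta^2$, and therefore
\[
|\beta_d-\beta|<\beta^2/4+e^{-45/\beta}<\beta/2.\tag*{\qed}
\]

\section{Multi-type models: proof of Theorems \ref{thm:general} and \ref{thm:sym}}\label{sec:multi}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The solution of \eqref{ode} satisfies $x_i(t)=p_i\exp(-\int_0^t\sum_{j\sim i}x_j)$, and so is non-negative, non-increasing and defined for all $t\geq0$. Fix $T$, and let $\Delta=\sum_i|\rho_i-x_i|$. Proposition \ref{prop:main} gives $\Delta(t)\leq\eps+\int_0^t\Delta$ on $[0,T]$. By Gronwall's inequality, $\Delta(T)\leq\eps e^T\to0$ as $d\to\infty$. So \eqref{sandwich} implies
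\[
x_i(T)-\sum_{j\sim i}x_j(T)\leq\liminf_{d\to\infty}\rho_i(\infty)\leq\limsup_{d\to\infty}\rho_i(\infty)\leq x_i(T).
\]
Let $T\to\infty$. If $x_i(\infty)=0$, the upper bound suffices. Otherwise the non-increasing function $\sum_{j\sim i}x_j$ is integrable, so it tends to $0$, and both bounds tend to $x_i(\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Let $g$ solve $g'=\prod_j(1-p_jg)$ with $g(0)=0$. It increases to the smallest root $1/p_1$ of the right side. Put $x_i=p_i\prod_{j\neq i}(1-p_jg)$. Then $\big(\log(1-p_jg)\big)'=-x_j$, so the $x_i$ solve \eqref{ode}. Now let $t\to\infty$ and apply Theorem \ref{thm:general}.
\end{proof}

\section{Existence, uniqueness and insertion: proof of Propositions \ref{prop:unique} and \ref{prop:insert}}\label{sec:det}

An \textbf{edge} of $V$ is a pair of distinct compatible points. Two edges \textbf{touch} if they share exactly one point. Since the weights are distinct, a set $M$ of edges of a good set is a stable matching if and only if
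\begin{equation}\label{rule}
\text{an edge is in $M$ exactly when it touches no lighter edge of $M$.}
\end{equation}
A \textbf{descent} is a sequence of edges in which each touches the next and is heavier than it.

\begin{proof}[Proof of Proposition \ref{prop:unique}]
We claim that every descent is finite. Suppose $e_1,e_2,\dots$ is an infinite one. By local finiteness, each point lies in finitely many $e_n$. Start from $x_0\in e_1$. Given $x_m$, take the last edge $e_n$ containing it, and let $x_{m+1}$ be the other end of $e_n$. Then $x_{m+1}\in e_{n+1}$, so the indices $n$ strictly increase with $m$. Hence the $x_m$ are distinct and $|x_m-x_{m+1}|$ strictly decreases, which is impossible in a good set.

Each edge touches finitely many lighter edges. So by K\"onig's lemma, only finitely many edges can be reached from a given edge by descents. Induction on their number shows that \eqref{rule} has exactly one solution $M$. The status of each edge is decided by a finite recursion, which gives measurability, and uniqueness shows that $M$ commutes with translations.
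\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:insert}]
Let $\Gamma$ be the symmetric difference of the stable matchings of $V$ and $V'$. Each point has degree at most $2$ in $\Gamma$, and $z$ has degree at most $1$.

An edge $e\in\Gamma$ not containing $z$ belongs to one of the two matchings. By \eqref{rule} it touches a lighter edge of the other. That edge cannot also be in the matching containing $e$, so it is in $\Gamma$. Since descents are finite, from every edge of $\Gamma$ there is a descent within $\Gamma$ to an edge containing $z$. Consequently $\Gamma$ is a single path $z=z_0,z_1,z_2,\dots$, possibly infinite or with no edges, whose weights $s_n=\ell(z_{n-1},z_n)$ strictly increase.

Put $s_0=0$, and put $s_{N+1}=\infty$ if the path ends at $z_N$. The edges of the path alternate between the two matchings, so
\[
\{w_V(z_n),w_{V'}(z_n)\}=\{s_n,s_{n+1}\}\quad\text{for each }z_n,
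\]
while $w_V=w_{V'}$ off the path. The sum in (c) therefore telescopes, and is at most $t$. Since $w_{V'}(z)=s_1$, parts (a) and (b) follow once we show that $s_1=\tau_V(z)$.

If $s_1<\infty$, then $\ell(z,z_1)=s_1<s_2=w_V(z_1)$, so $\tau_V(z)\leq s_1$. Conversely, let $u\in V$ have $\ell(z,u)<s_1$. Stability in $V'$ gives $w_{V'}(u)\leq\ell(z,u)<s_1$. So $u$ is off the path, and $w_V(u)\leq\ell(z,u)$. Thus $u$ does not contribute to the minimum defining $\tau_V(z)$, and $\tau_V(z)\geq s_1$.
\end{proof}

\section*{Open Problems}
\begin{enumerate}
\item[(i)] The conjecture of \cite{HMP}, that $\beta_d>0$ for all $p$ and $d$, is not settled here. Can one at least prove it for some $d=o(1/p)$ as $p\to0$? An additive error of size $e^{-cd}$ cannot achieve this, because $\beta$ is exponentially small in $1/p$.
\item[(ii)] For fixed $p$, what is the true exponential rate at which $\beta_d$ approaches $\beta$?
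\end{enumerate}

\end{document}
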